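# EQUILIBRIUM SELECTION IN THE STOCHASTIC REPLICATOR DYNAMICS WITH RARE MUTATIONS

Claude

*Autonomous unpublished manuscript*

The replicator dynamics with aggregate shocks and mutations is known to select the risk-dominant equilibrium of a $2\times2$ coordination game. Here the selection problem is solved for coordination games with any number of strategies and shocks of any fixed size. As the mutation rate $\mu$ tends to zero, the stationary mass near equilibrium $k$ is $\mu^{w_k+o(1)}$, where the exponents are determined by a control problem. This is derived from a sample path large deviation principle that holds for every game. For equal shock intensities, the exponents are found in closed form when there are three strategies, when the game is supermodular and when the shocks are large. With four strategies, the selected equilibrium can depend on the size of the shocks.

**1. Introduction.** When a game has several strict Nash equilibria, the outcome of the deterministic replicator dynamics depends on the initial state. Foster and Young (1990) and Fudenberg and Harris (1992) added noise in order to learn which equilibrium prevails in the long run. Consider a symmetric two-player game with strategies $1,\dots,n$ and pay-off matrix $A=(a_{jk})$. Let $Z_j(t)$ be the mass of $j$-players and $X_j=Z_j/(Z_1+\dots+Z_n)$ their frequency. The Fudenberg–Harris model with mutations is

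$$dZ_j=Z_j[\{AX\}_j\,dt+\sigma_j\,dW_j]+\mu\sum_{k\ne j}(m_{kj}Z_k-m_{jk}Z_j)\,dt,\tag{1.1}$$

where $W$ is an $n$-dimensional Brownian motion and all $\sigma_j$ and $m_{jk}$ are positive. For $\mu>0$ the process $X$ has a unique stationary distribution $\pi_\mu$. An equilibrium is selected if $\pi_\mu$ concentrates there as $\mu\to0$.

For $n=2$, Fudenberg and Harris computed $\pi_\mu$ and showed that small shocks and rare mutations select the risk-dominant equilibrium. Amir and Berninghaus (1998), Corradi and Sarin (2000) and Beggs (2002) also treat two strategies. As Imhof (2005) stresses, the one-dimensional methods do not carry over to $n>2$. His Theorem 4.2 shows that, without mutations and for sufficiently small shocks, the process converges to one of the pure equilibria of a coordination game, but it does not distinguish between them. Other work on general $n$ concerns dominated strategies, recurrence and local stability; see Cabrales (2000), Benaïm, Hofbauer and Sandholm (2008), Hofbauer and Imhof (2009) and Mertikopoulos and Viossat (2016). Selection among three or more equilibria has been studied mainly in finite-population models, for example by Young (1993), Kandori and Rob (1995), Fudenberg, Nowak, Taylor and Imhof (2006) and Sandholm and Staudigl (2016).

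This paper develops the selection theory of (1.1) for general $n$. The $\sigma_j$ stay fixed, so $X$ is not a small perturbation of a deterministic system. Instead, the relevant small parameter is $1/\log(1/\mu)$. Section 2 proves, for every game, a large deviation principle for the rescaled logarithms of the frequencies. Section 3 deduces the asymptotics of $\pi_\mu$ under a finiteness condition of Freidlin–Wentzell type, and verifies that condition for all coordination games. Section 4 obtains an explicit rule for equal $\sigma_j$. Give the edge $j\to k$ the weight $a_{jj}-a_{kj}$, the loss from deviating from $j$ to $k$. Then the root of the lightest spanning tree is selected, provided that $n\le3$, or the game is supermodular, or the shocks are large. Section 5 treats small shocks and shows that the rule can fail for $n=4$.

Several tools have their origin elsewhere. Logarithmic scales are used for laws of large numbers in adaptive dynamics by Durrett and Mayberry (2011) and Coquille, Kraut and Smadi (2021). The construction of a rate function from local models follows the approach of Dupuis and Ellis (1995) and Ignatiouk-Robert (2005) to queueing networks. Tree formulas go back to Freidlin and Wentzell (2012), and the identification of subsequential limits through balance equations is in the spirit of Puhalskii (2023). A particular difficulty of (1.1) is that, when several strategies are abundant, they move on a fast time scale according to a diffusion that need not be recurrent.

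**2. Large deviations of the logarithmic frequencies.** Let $\Delta$ be the open unit simplex and $\overline\Delta_S$ the set of probability vectors supported by $S\subset\{1,\dots,n\}$. A subscript $S$ restricts vectors and matrices to $S$, and vectors in $\mathbb R^S$ are extended by zeros when necessary. Let $e_k$ be the unit vectors, $\mathbf 1$ their sum, $\|\cdot\|$ the Euclidean norm and $\|\phi\|_T=\sup_{t\le T}\|\phi(t)\|$. The letter $C$ denotes positive constants that depend only on $A$, the $\sigma_j$ and the $m_{jk}$.

Put $L=\log(1/\mu)$. Every large deviation principle (LDP) below has speed $L$, so that rate $a$ corresponds to probability $\mu^a$. Let $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, and let $B$ be the modified pay-off matrix of Hofbauer and Imhof (2009), $b_{jk}=a_{jk}-\frac12\sigma_j^2$. Normalize $Z(0)=X(0)$ and set $R_j=\log Z_j$. Then

$$dR=[BX+\rho(X)]\,dt+\Sigma\,dW,\qquad \rho_j(x)=\mu\sum_{k\ne j}\Big(m_{kj}\frac{x_k}{x_j}-m_{jk}\Big),\tag{2.1}$$

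and

$$\frac{\mu}{Cx_j}-C\mu\le\rho_j(x)\le\frac{C\mu}{x_j}.\tag{2.2}$$

The process to be studied is

$$Y_j(t)=\frac{\log X_j(Lt)}{L}=\frac{R_j(Lt)-\max_kR_k(Lt)}{L}+O(1/L).$$

By (2.2), mutations are negligible above the level $Y_j=-1$ and overwhelming below it. The limiting state space is therefore

$$K=\{y\in[-1,0]^n:\max_jy_j=0\}.$$

For $y\in K$ let $S(y)=\{j:y_j=0\}$ and $F(y)=\{j:y_j=-1\}$. The points with given $S(y)$ and $F(y)$ form a convex set, called a cell. A vector $v$ is tangent at $y$ if $v_j=0$ for $j\in S(y)\cup F(y)$.

The rate function involves the cost of keeping all strategies in a set $S$ abundant, with average composition $\xi\in\overline\Delta_S$. For $z\in\mathbb R^S$ put $g_j(z)=e^{z_j}/\sum_{k\in S}e^{z_k}$. Let $P_z^\xi$ be the law of the solution of

$$dN=B_S[g(N)-\xi]\,dt+\Sigma_S\,dW_S,\qquad N(0)=z.\tag{2.3}$$

Thus $g(N)$ is a stochastic replicator process without mutations, for pay-offs shifted so that $\xi$ is an equilibrium. Set $D(t)=\int_0^t[g(N)-\xi]\,ds$ and

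$$E(T,\delta)=\{\|N(T)\|\vee\|D(T)\|\le\delta T\},\qquad E^*(T,\delta)=\{\|N\|_T\vee\|D\|_T\le\delta T\}.$$

The holding cost is

$$J_S(\xi)=-\lim_{\delta\downarrow0}\limsup_{T\to\infty}\frac1T\log P_0^\xi(E(T,\delta)).$$

For $y\in K$ and $v\in\mathbb R^n$, call $(\xi,u,r,c)$ admissible if

$$v=B\xi+\Sigma u+r-c\mathbf 1,\tag{2.4}$$

where $\xi\in\overline\Delta_{S(y)}$, $u\in\mathbb R^n$, $c\in\mathbb R$, and $r\ge0$ is supported by $F(y)$. Here $u$ represents a bias of the shocks, $r$ the effect of mutations and $c$ the growth rate of the population. Define

$$\ell(y,v)=\inf\{\tfrac12\|u\|^2+J_{S(y)}(\xi):(\xi,u,r,c)\text{ admissible}\}.\tag{2.5}$$

Put $I_T(\phi)=\int_0^T\ell(\phi,\dot\phi)\,dt$ if $\phi$ is absolutely continuous with values in $K$, and $I_T(\phi)=\infty$ otherwise.

THEOREM 2.1. *Let $A$ be an arbitrary pay-off matrix. Suppose that, as $\mu\to0$ along some sequence, $Y(0)$ satisfies an LDP with a good rate function $V_0$ that is infinite outside $K$. Then, along this sequence, $Y$ satisfies an LDP in $C([0,T],\mathbb R^n)$ with good rate function $V_0(\phi(0))+I_T(\phi)$.*

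REMARK 2.1. If $X_j(0)$ is proportional to $e^{Ly_j}$, where $y$ has a fixed distribution with support $K$, then $V_0=0$ on $K$. Hence $I_T$ has compact level sets. Moreover, adding constants to the columns of $B$ does not change $X$, and so does not change $I_T$.

The following four lemmas are proved in the Appendix.

LEMMA 2.1. *One has $J_{\{j\}}(e_j)=0$ and $0\le J_S\le(\|B\|+1)^2\sigma_{\max}^2/(4\sigma_{\min}^2)$. If $S=\{j,k\}$, $\beta=a_{jj}+a_{kk}-a_{jk}-a_{kj}$ and $s=\sigma_j^2+\sigma_k^2$, then*

$$J_S(\xi)=\xi_j\xi_k\times\begin{cases}0,&\beta\le0,\\ \beta^2/(2s),&0\le\beta\le s,\\ \beta-s/2,&\beta\ge s.\end{cases}$$

LEMMA 2.2. (a) *If $a<J_S(\xi)$, there is $\delta>0$ such that $P_z^\xi(E(T,\delta))\le e^{-aT}$ for all large $T$ and all $\|z\|\le\delta T$.*

(b) *If $a>J_S(\xi)$ and $\varepsilon>0$, there is $\delta>0$ such that $P_z^\xi(E^*(T,\varepsilon))\ge e^{-aT}$ for all large $T$ and all $\|z\|\le\delta T$.*

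(c) *$J_S$ is lower semicontinuous.*

LEMMA 2.3. *Let $\theta$ be progressively measurable with $\int_0^T\|\theta\|^2dt\le b^2$, and let $P'$ be the Girsanov transform of $P$ under which $W-\int\theta\,dt$ is a Brownian motion on $[0,T]$. Then, for every $G\in\mathcal F_T$ of positive probability,*

$$\Big|\sqrt{-2\log P(G)}-\sqrt{-2\log P'(G)}\Big|\le b.$$

Let $H_T$ be the set of absolutely continuous paths $[0,T]\to K$ with square integrable derivative.

LEMMA 2.4. (a) *$X$ is positive recurrent in $\Delta$. For all $\delta,a>0$, the $\pi_\mu$-probability that $L^{-1}\log x$ has distance more than $\delta$ from $K$ is $O(\mu^a)$.*

(b) *Under the assumption of Theorem 2.1, $Y$ is exponentially tight, and for every continuous $\phi\notin H_T$,*

$$\lim_{\delta\downarrow0}\limsup_{\mu\to0}L^{-1}\log P\{\|Y-\phi\|_T<\delta\}=-\infty.$$

Say that a path $\psi:[0,h]\to K$ can be followed at cost $a$ if, for every $\varepsilon>0$, there is $\delta>0$ such that, for all small $\mu$,

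$$P_x\{\|Y-\psi\|_h<\varepsilon\}\ge\mu^a\qquad\text{whenever }\|L^{-1}\log x-\psi(0)\|<\delta.$$

By the Markov property, such costs add under concatenation.

LEMMA 2.5. (a) *Let $v$ be tangent at $y$ and $a<\ell(y,v)$. There is $\delta>0$ such that, for each $h>0$, all small $\mu$ and all $x$,*

$$P_x\{\|Y-y\|_h\le\delta,\ \|Y(0)-y\|\le\delta h,\ \|Y(h)-y-hv\|\le\delta h\}\le\mu^{ah}.\tag{2.6}$$

(b) *If $y$ and $y+hv$ lie in the same cell and $a>\ell(y,v)$, then $\psi(t)=y+tv$, $0\le t\le h$, can be followed at cost $ah$.*

(c) *Every $\psi\in H_h$ whose range has diameter at most $1/8$ can be followed at cost $C\int_0^h(1+\|\dot\psi\|^2)\,dt$.*

PROOF. Put $T=hL$. For (a) and (b), write $S=S(y)$ and $F=F(y)$. Choose $\eta>0$ such that $y_j<-2\eta$ for $j\notin S$ and $y_j>-1+2\eta$ for $j\notin F$. In (b), require this along the whole segment. Let $\tau$ be the first time at which $Y_j\ge-\eta$ for some $j\notin S$ or $Y_j\le-1+\eta$ for some $j\notin F$. Before time $L\tau$,

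$$X-g(R_S)=O(\mu^\eta),\qquad\rho_j(X)=O(\mu^\eta)\quad(j\notin F).\tag{2.7}$$

Let $(\xi,u,r,c)$ be admissible. Since $v_S=r_S=0$, one has $(B\xi+\Sigma u)_S=c\mathbf 1$. Hence $N(t)=R_S(t)-ct\mathbf 1$ satisfies

$$dN=[B(X-\xi)+\rho(X)]_S\,dt+\Sigma_S\,d(W-ut)_S.\tag{2.8}$$

Let $P'$ be the measure under which $W-ut$ is a Brownian motion, so that

$$dP_x/dP'=\exp\{-u\cdot W(T)+\tfrac12\|u\|^2T\}.\tag{2.9}$$

Before $L\tau$, the drifts in (2.8) and (2.3) differ by $O(\mu^\eta)$. Removing this difference gives a measure $P''$ and a $P''$-Brownian motion $W''$ such that $N$ solves (2.3), driven by $W''_S$, until $L\tau$. Lemma 2.3 compares $P'$ and $P''$ with $b=O(\mu^\eta\sqrt T)=o(1)$.

(a) Assume $a>0$ and $\delta<\eta$. Let $G$ be the event in (2.6), on which $\tau>h$. Set $\bar\xi=T^{-1}\int_0^Tg(R_S)\,dt$ and $\bar u=W(T)/T$. On $G$, by (2.1), (2.2) and (2.7), the vector $v-B\bar\xi-\Sigma\bar u$ lies within $3\delta$ of the closed cone of vectors $r-c\mathbf 1$ allowed in (2.4). Choose $M$ such that $P_x\{\|\bar u\|>M\}\le e^{-(a+1)T}$ for large $T$.

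Fix an admissible quadruple with $\|u\|\le M$, and for $\delta'\ge\delta$ let

$$G'=G\cap\{\|\bar\xi-\xi\|<\delta',\ \|\bar u-u\|<\delta'\}.$$

On $G'$ one has $\|N(0)\|\le\delta'T$ and, by (2.8), $N\in E(T,C\delta')$. Now $\frac12\|u\|^2+J_S(\xi)>a$. So (2.9) and Lemmas 2.2(a) and 2.3 give $\delta'>0$ and $a'>a$, independent of $h$, with $P_x(G')\le e^{-a'T}$ for small $\mu$.

Finitely many of these neighborhoods cover the compact set of admissible pairs $(\xi,u)$ with $\|u\|\le M$. For small $\delta$ they also cover all values of $(\bar\xi,\bar u)$ that are possible on $G\cap\{\|\bar u\|\le M\}$. Summing the bounds proves (a).

(b) Choose an admissible quadruple and $a'>J_S(\xi)$ with $\frac12\|u\|^2+a'<a$. Let $N''$ solve (2.3) on $[0,T]$ with initial value $N(0)$ and noise $W''_S$. For small $\gamma>0$, let $G$ be the event that $N''\in E^*(T,\gamma)$ and $\|W''_j\|_T\le\gamma T$ for $j\notin S$. If $\delta\le\gamma h$ is small enough, Lemma 2.2(b) and independence give $P''(G)\ge\frac12e^{-a'T}$ for small $\mu$. On $G$, (2.3) implies $\|W-ut\|_T\le C\gamma T$. Thus $P_x(G)\ge e^{-aT}$ for small $\gamma$, by Lemma 2.3 and (2.9).

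On $G$ and for $t\le\tau\wedge h$, the maximum of $R_k(Lt)$ is attained in $S$ and lies within $\gamma T$ of $cLt$. Therefore

$$\Big|Y_j(t)-\psi_j(t)-\int_0^t[\rho_j(X(Ls))-r_j]\,ds\Big|\le C\gamma h.$$

For $j\notin F$ the integral is $o(1)$. For $j\in F$ one has $\psi_j=-1$. By (2.2), the integrand is then at most $o(1)$ when $Y_j\ge-1+\gamma h$, and it is nonnegative when $Y_j\le-1-\gamma h$. Going back to the last time at which $|Y_j+1|\le\gamma h$ shows that $|Y_j(t)+1|\le C\gamma h$. For small $\gamma$ it follows that $\tau>h$ and $\|Y-\psi\|_h<\varepsilon$ on $G$.

(c) Apply Lemma 2.3 with $\theta(t)=\Sigma^{-1}[\dot\psi(t/L)-BX(t)]$ and put $W'=W-\int\theta\,dt$. The event $G=\{\|\Sigma W'\|_T\le\delta L\}$ has $P'$-probability at least $\frac12$ for small $\mu$, so $P_x(G)$ satisfies the required bound. On $G$,

$$|L^{-1}R_j(Lt)-\psi_j(t)-q_j(t)|\le2\delta,\qquad q_j(t)=\int_0^t\rho_j(X(Ls))\,ds\ge-C\mu h.$$

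Consider times before $\|Y-\psi\|$ reaches $1/8$. If $\psi_j(0)\ge-\frac12$, then $q_j=o(1)$. The maxima of both $R$ and $\psi$ are attained among these indices. Hence $|\max_kR_k|\le3\delta L$, and $|Y_j-\psi_j-q_j|\le6\delta$ for all $j$. Since $\rho_j=o(1)$ whenever $Y_j-\psi_j\ge\delta$, it follows that $\|Y-\psi\|\le C\delta$. For small $\delta$, this bound therefore holds on all of $[0,h]$. $\square$

PROOF OF THEOREM 2.1. The function $\ell(y,v)$ is continuous in $v$ and depends on $y$ only through its cell. For tangent $v$, (2.4) and Lemma 2.1 give

$$C^{-1}\|v\|^2-C\le\ell(y,v)\le C(1+\|v\|^2).\tag{2.10}$$

The derivative of a path in $K$ is tangent wherever it exists, so $I_T$ is finite exactly on $H_T$. Let $\phi\in H_T$ and $\lambda(t)=\ell(\phi(t),\dot\phi(t))$. Almost every $t$ is a point of differentiability of $\phi$, a Lebesgue point of $\lambda$, and a limit from the right of times at which $\phi$ lies in the cell of $\phi(t)$. Call such $t$ regular, and fix $0<\gamma<1/8$.

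For regular $t$, apply Lemma 2.5(a) with $y=\phi(t)$, $v=\dot\phi(t)$ and $a=\lambda(t)-\gamma$. For all small $h$, the path $\phi(t+\cdot)$ satisfies the three inequalities in (2.6) strictly, and $h\lambda(t)\ge\int_t^{t+h}\lambda-\gamma h$. By Vitali's covering theorem, finitely many disjoint intervals $[t,t+h]$ of this kind carry all but $\gamma$ of $\int_0^T\lambda$. The Markov property gives $\delta>0$ such that, for small $\mu$,

$$\sup_xP_x\{\|Y-\phi\|_T<\delta\}\le\mu^{I_T(\phi)-(1+2T)\gamma}.\tag{2.11}$$

Next fix $\varepsilon>0$. For regular $t$ there are arbitrarily small $h$ such that the chord of $\phi$ over $[t,t+h]$ lies in one cell, stays within $\varepsilon/2$ of $\phi$ and has action less than $\int_t^{t+h}\lambda+\gamma h$. Choose finitely many disjoint intervals of this kind such that the integral of $1+\|\dot\phi\|^2$ over the remaining gaps is less than $\gamma$. Follow the chords by Lemma 2.5(b), and follow $\phi$ on the gaps by Lemma 2.5(c). This gives $\delta>0$ such that, for small $\mu$,

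$$P_x\{\|Y-\phi\|_T<\varepsilon\}\ge\mu^{I_T(\phi)+(C+T)\gamma}\qquad\text{if }\|L^{-1}\log x-\phi(0)\|<\delta.\tag{2.12}$$

Integrate (2.11) and (2.12) against the initial distribution. Together with Lemma 2.4(b), they show that the upper and lower exponents of shrinking balls around any continuous $\phi$ both tend to $V_0(\phi(0))+I_T(\phi)$. This yields the weak LDP [Dembo and Zeitouni (1998), Theorem 4.1.11], and exponential tightness completes the proof. $\square$

**3. Stationary distributions and equilibrium selection.** For $y,z\in K$ let

$$Q(y,z)=\inf\{I_T(\phi):T\ge0,\ \phi(0)=y,\ \phi(T)=z\}.$$

The polygon from $y$ to $z$ through their coordinatewise maximum lies in $K$. By (2.10), $Q(y,z)\le C\|y-z\|$, and by the triangle inequality $Q$ is Lipschitz continuous. Call $y$ and $z$ equivalent if $Q(y,z)=Q(z,y)=0$. The following condition corresponds to the standing assumption of Freidlin and Wentzell [(2012), Chapter 6].

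(F) There are pairwise inequivalent points $y^1,\dots,y^q\in K$ such that every path $[0,\infty)\to K$ of zero action has a limit point equivalent to one of them.

A $k$-tree is a spanning tree on $\{1,\dots,q\}$ with all edges directed toward $k$. Given edge weights $\omega=(\omega_{jk})$, let $\Theta_k(\omega)$ be the least total weight of a $k$-tree, and put

$$w_k(\omega)=\Theta_k(\omega)-\min_j\Theta_j(\omega).$$

Write $w_k$ for these numbers when the weights are $Q_{jk}=Q(y^j,y^k)$.

THEOREM 3.1. *Under condition* (F), *the distribution of $L^{-1}\log x$ under $\pi_\mu$ satisfies an LDP as $\mu\to0$. The rate function is infinite outside $K$, and on $K$ it is*

$$V(y)=\min_k\{w_k+Q(y^k,y)\}.$$

Put $d_{jk}=b_{jj}-b_{kj}$. Then $B$ is a coordination game if $d_{jk}>0$ for all $j\ne k$. This assumption is weaker than that of Theorem 4.2 in Imhof (2005). For equal $\sigma_j$ it just says that $A$ is a coordination game.

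THEOREM 3.2. *Let $B$ be a coordination game. Then* (F) *holds with $q=n$ and $y^k=e_k-\mathbf 1$. For every $k$ and every $0<\varepsilon<1$,*

$$\pi_\mu\{x:x_k>\varepsilon\}=\mu^{w_k+o(1)},\qquad\mu\to0.\tag{3.1}$$

*Every weak limit point of $\pi_\mu$ is supported by $\{e_k:w_k=0\}$. In particular, if only one $w_k$ vanishes, then $\pi_\mu$ converges to the unit mass at $e_k$.*

REMARK 3.1. The exponents do not depend on the mutation weights $m_{jk}$. For $n=3$, Lemma 2.1 gives $\ell$ explicitly except at $y=0$, where a path never needs to wait. Thus $Q$ is then the value of a fully explicit planar control problem, for all pay-offs and all intensities.

LEMMA 3.1. *For nonnegative weights $\omega$, the numbers $w_k(\omega)$ form the only vector $(V_k)$ with $\min_kV_k=0$ such that, for every nonempty proper subset $G$ of $\{1,\dots,q\}$,*

$$\min_{j\in G,\,k\notin G}(V_j+\omega_{jk})=\min_{j\notin G,\,k\in G}(V_j+\omega_{jk}).\tag{3.2}$$

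PROOF. By the Markov chain tree theorem, the chain with jump rates $\mu^{\omega_{jk}}$ has stationary probabilities $\mu^{w_k(\omega)+o(1)}$. Equality of the flows out of and into $G$ gives (3.2). If the difference of two solutions were not constant, (3.2) could not hold for both on the set $G$ where that difference is maximal. $\square$

PROOF OF THEOREM 3.1. The equivalence classes $K_k$ of the $y^k$ are compact and disjoint. All limit points of a path of zero action are equivalent, so the path approaches some $K_k$.

Let $O$ be an open set containing all the $K_k$, and let $h>0$. There are $m_0$ and $a_0>0$ such that every path avoiding $O$ at the times $0,h,\dots,m_0h$ has action at least $a_0$. Otherwise Remark 2.1 and a diagonal argument would produce a path of zero action avoiding $O$ at all multiples of $h$. Consequently,

$$\inf\{I_{Mh}(\phi):\phi(mh)\notin O\text{ for }m=1,\dots,M\}\to\infty,\qquad M\to\infty.\tag{3.3}$$

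By Lemma 2.4(a) and Lemma 4.1.23 of Dembo and Zeitouni (1998), every sequence $\mu\to0$ has a subsequence along which the distributions in question satisfy an LDP with a good rate function $V$, infinite outside $K$. It suffices to identify $V$.

Let $X$ be stationary. Theorem 2.1 and the contraction principle give

$$V(z)=\min\{V(\phi(0))+I_T(\phi):\phi(T)=z\},\qquad T>0.\tag{3.4}$$

Hence $V(z)\le V(y)+Q(y,z)$. So $V$ is Lipschitz continuous on $K$ and has a constant value $V_k$ on $K_k$. The minimizers in (3.4) have action at most $\max_KV$, and so, by (3.3), they visit $O$ when $T$ is large. At such a visit, $V(z)\ge V(\phi(t))+Q(\phi(t),z)$. Shrinking $O$ yields

$$V(z)=\min_k\{V_k+Q(y^k,z)\}.$$

In particular, $\min_kV_k=0$. It remains to verify (3.2) for the weights $Q_{jk}$.

Denote the two sides of (3.2) by $\lambda$ and $\lambda'$. For small $\eta>0$, let $O_1$ and $O_2$ be the open $\eta$-neighborhoods of $\bigcup_{k\in G}K_k$ and $\bigcup_{k\notin G}K_k$. Let $(j,k)$ attain $\lambda$. Choose a path from $y^j$ to $y^k$ with action at most $Q_{jk}+\eta$, and let $h$ be its duration.

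Let $p_{12}$ be the probability that $Y(0)\in O_1$ and that the next visit of the sequence $Y(mh)$ to $O_1\cup O_2$ occurs in $O_2$. Define $p_{21}$ symmetrically. Crossings in the two directions alternate, so stationarity implies $p_{12}=p_{21}$. By Theorem 2.1,

$$p_{12}\ge P\{Y(0)\in O_1,\ Y(h)\in O_2\}\ge\mu^{\lambda+\eta+o(1)}.$$

On the other hand,

$$p_{21}\le\sum_{m=1}^MP\{Y(0)\in\overline O_2,\ Y(mh)\in\overline O_1\}+P\{Y(mh)\notin O_1\cup O_2,\ 1\le m\le M\}.$$

For a large fixed $M$, Theorem 2.1 and (3.3) bound this by $\mu^{\lambda'-C\eta+o(1)}$. Thus $\lambda\ge\lambda'$, and equality follows by symmetry. $\square$

The next lemma shows that, in a coordination game, several strategies cannot remain abundant at no cost.

LEMMA 3.2. *If $B$ is a coordination game, $|S(y)|\ge2$ and $v$ is tangent at $y$, then $\ell(y,v)>0$.*

PROOF. Put $S=S(y)$ and suppose that $\ell(y,v)=0$. By Lemma 2.2(c), there is $\xi$ with $J_S(\xi)=0$ and $B_S\xi=c\mathbf 1$. The drift of $N_k-N_j$ in (2.3) is then $\{Bg(N)\}_k-\{Bg(N)\}_j$. Let $d=\min_{j\ne k}d_{jk}$. Choose $M>0$ such that these drifts are at least $d/2$ whenever $N_k$ exceeds all other coordinates by at least $M$.

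Perform successive trials as follows. A trial starts at a stopping time $t_0$, with $k$ the index of a largest coordinate of $N(t_0)$. It fails at $t_0+1$ unless $N_k$ then exceeds all other coordinates by at least $M+1$. After that, it fails at the first time $t_0+1+t$ at which some $\sigma_kW_k-\sigma_jW_j$ has decreased by $1+td/4$ since time $t_0+1$. Until then, $N_k-N_j\ge M+td/4$ for all $j\ne k$. A new trial starts at each failure.

The drift of $N$ is bounded. Hence, conditionally on the past, the duration $\zeta$ of a trial satisfies $P\{\zeta=\infty\}\ge p$ for a constant $p>0$, and $P\{t<\zeta<\infty\}\le Ce^{-t/C}$. For small $\alpha>0$ it follows that $E[e^{\alpha\zeta};\zeta<\infty]\le1-p/2$. The total duration of the failed trials therefore has a finite exponential moment of order $\alpha$. For small $\delta$ and large $T$, this duration exceeds $T/2$ on $E(T,\delta)$. Thus $J_S(\xi)\ge\alpha/2$, a contradiction. $\square$

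PROOF OF THEOREM 3.2. If $S(y)=\{k\}$, $v$ is tangent and $j\notin F(y)$, then (2.4) reads

$$v_j=-d_{kj}+\sigma_ju_j-\sigma_ku_k.\tag{3.5}$$

So the path of zero action starting from such a point lowers each coordinate $j\ne k$ at speed $d_{kj}$ until it reaches $-1$, and ends at $y^k$. By Lemma 3.2, every path of zero action passes through such a point for some $k$. Continuity of $Q$ also gives

$$Q(y,y^k)=0\qquad\text{if }y_k=0.\tag{3.6}$$

Consider a path from $y^k$ up to the first time that another coordinate $j$ reaches $0$. After the last visit of $\phi_j$ to $-1$, (3.5) gives

$$\ell(\phi,\dot\phi)\ge\frac{(\dot\phi_j+d_{kj})^2}{2(\sigma_j^2+\sigma_k^2)}\ge\frac{2d_{kj}\dot\phi_j}{\sigma_j^2+\sigma_k^2}.$$

Therefore

$$Q(y^k,y)\ge\min_{j\ne k}\frac{2d_{kj}}{\sigma_j^2+\sigma_k^2}>0\qquad\text{if }S(y)\ne\{k\}.\tag{3.7}$$

Thus the $y^k$ are pairwise inequivalent and (F) holds.

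By (3.6), the minimum of $V$ on $\{y_k=0\}$ is $V(y^k)=w_k$. This gives the upper bound in (3.1). The lower bound follows by considering a small neighborhood of $y^k$. Finally, by (3.7), $V$ is positive on the compact set $\{y\in K:y_j=y_k=0\}$ for $j\ne k$. Hence $\pi_\mu\{x_j>\varepsilon,\ x_k>\varepsilon\}\to0$, which together with (3.1) proves the assertion on limit points. $\square$

**4. An explicit selection rule.** In this section $\sigma_1=\dots=\sigma_n=\sigma$, so that $d_{jk}=a_{jj}-a_{kj}$. Let $d^*_{jk}$ be the length of a shortest directed path from $j$ to $k$ for the weights $d=(d_{jk})$. The game is supermodular if $a_{km}-a_{jm}$ is nondecreasing in $m$ whenever $k>j$.

THEOREM 4.1. *Let $A$ be a coordination game, and suppose that one of the following conditions holds:*

(i) $n\le3$;

(ii) *$A$ is supermodular;*

(iii) *$\sigma^2\ge d_{jk}+d_{kj}$ for all $j\ne k$.*

*Then $Q_{jk}=d^*_{jk}/\sigma^2$, and* (3.1) *holds with*

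$$w_k=\frac{\Theta_k(d)-\min_j\Theta_j(d)}{\sigma^2}.\tag{4.1}$$

*In case* (ii), *$\sigma^2w_k=\max_j\Pi_j-\Pi_k$, where*

$$\Pi_k=\sum_{j<k}(a_{j+1,j}+a_{j+1,j+1}-a_{jj}-a_{j,j+1}).$$

REMARK 4.1. For $n=2$, (4.1) is the risk dominance criterion. For pay-offs outside finitely many hyperplanes it singles out one equilibrium, and in cases (i) and (ii) this equilibrium is the same for every $\sigma>0$. If in addition $A$ is symmetric, Lemma 3.1 shows that $\sigma^2w_k=\max_ja_{jj}-a_{kk}$.

PROOF OF THEOREM 4.1. By Remark 2.1 one may assume that $b_{jk}=-d_{kj}$, with $d_{kk}=0$.

*Upper bound.* Start from $y^j$, and take $\xi=e_j$ and $\sigma u=d_{jk}(e_k-e_j)$. Coordinate $k$ then rises at speed $d_{jk}$. With $r_l=(d_{jl}-d_{jk})^+$, each coordinate $l\ne j,k$ moves at the smaller speed $(d_{jk}-d_{jl})^+$. Coordinate $k$ reaches $0$ at time $1/d_{jk}$, and the action is at most $d_{jk}/\sigma^2$. By (3.6) and the triangle inequality, $Q_{jk}\le d_{jk}^*/\sigma^2$. This holds for every coordination game.

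*Lower bound.* Fix $i\ne k$. In cases (i) and (iii) put $f_j=\min\{d^*_{ij},d^*_{ik}\}$. In case (ii), reverse the order of the strategies if necessary so that $i<k$, and put $f_j=\sum_{i\le l<\min\{j,k\}}d_{l,l+1}$. Supermodularity implies

$$d_{jl}=\sum_{m=j}^{l-1}(a_{mj}-a_{m+1,j})\ge\sum_{m=j}^{l-1}d_{m,m+1},\qquad j<l.\tag{4.2}$$

In all cases, therefore, $f_i=0$, $f_k=\max_jf_j\ge d^*_{ik}$, and $f_l-f_j\le d_{jl}$ for all $j,l$. Consider the Choquet integral

$$\Psi(y)=\int_0^1\max\{f_j:y_j>-s\}\,ds,\qquad y\in K.$$

It is Lipschitz continuous and $\Psi(y^j)=f_j$. It suffices to prove that $\frac{d}{dt}\Psi(\phi)\le\sigma^2\ell(\phi,\dot\phi)$ almost everywhere, for every $\phi\in H_T$.

Let $y=\phi(t)$, $v=\dot\phi(t)$ and $S=S(y)$. List the indices outside $S\cup F(y)$ as $j_1,j_2,\dots$ in order of decreasing $y_j$. Set

$$M_0=\max_{j\in S}f_j,\quad M_m=\max\{M_{m-1},f_{j_m}\},\quad p_m=M_m-M_{m-1},\quad p=\sum_mp_m.$$

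Then $\Psi(y)=M_0+\sum_mp_m(1+y_{j_m})$. Almost every $t$ is an accumulation point of times with the same cell and the same ordering. Hence $\frac d{dt}\Psi(\phi)=\sum_mp_mv_{j_m}$ almost everywhere. One may assume that $p>0$.

Let $(\xi,u,r,c)$ be admissible. It will be shown that some number $\beta$ satisfies

$$\{B\xi\}_{j_m}\le\beta-(M_m-M_0)\qquad\text{whenever }p_m>0,\tag{4.3}$$

$$p(\beta-c)-\tfrac12p^2\le\sigma^2\big[\tfrac12\|u_S\|^2+J_S(\xi)\big].\tag{4.4}$$

Note that $\sum_mp_m(M_m-M_0)=\frac12p^2+\frac12\sum_mp_m^2$ and $p_m\sigma u_{j_m}\le\frac12p_m^2+\frac12\sigma^2u_{j_m}^2$. So (2.4), (4.3) and (4.4) give the required inequality:

$$\sum_mp_mv_{j_m}\le p(\beta-c)-\tfrac12p^2+\tfrac12\sigma^2\sum_mu_{j_m}^2\le\sigma^2\big[\tfrac12\|u\|^2+J_S(\xi)\big].$$

If $\beta=\{B\xi\}_j$ for some $j\in S$, then $\beta-c=-\sigma u_j$ and (4.4) is immediate. Such a choice is made in cases (i) and (ii). In checking (4.3), recall that $M_m=f_{j_m}$ when $p_m>0$.

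*Case* (i). If $S=\{j\}$, then (4.3) holds with $\beta=\{B\xi\}_j=0$. Since $p>0$ excludes $k\in S$, the only other possibility is $S=\{i,j\}$ and $j_1=k$. Then $f_j<f_k$, so a shortest path from $i$ to $j$ avoids $k$, and $M_0=f_j=d_{ij}$. With $\beta=\{B\xi\}_j=-\xi_id_{ij}$,

$$\{B\xi\}_k\le-\xi_if_k-\xi_j(f_k-d_{ij})=\beta-(f_k-M_0).$$

*Case* (ii). Let $j=\max S$ and $\beta=\{B\xi\}_j$. Since $f$ is nondecreasing, $M_0=f_j$, and $p_m>0$ implies $j_m>j$. By supermodularity,

$$\{B\xi\}_{j_m}-\{B\xi\}_j\le-d_{j,j_m}\le-(M_m-M_0).$$

*Case* (iii). Take $\beta=0$. Then (4.3) follows from $d_{j,j_m}\ge f_{j_m}-M_0$ for $j\in S$. To prove (4.4), restrict all vectors and matrices to $S$, let $N$ solve (2.3) with $z=0$, and write $X=g(N)$ and $\Lambda=\log\sum_je^{N_j}$. Since $B\xi=c\mathbf 1-\sigma u$, Itô's formula gives

$$d\Lambda=\Big[\sum_{j<l}(\sigma^2-d_{jl}-d_{lj})X_jX_l-c+\sigma X\cdot u\Big]dt+\sigma X\cdot dW.$$

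The sum is nonnegative by (iii), and $\|X\|\le1$. Hence the stochastic exponential of $-\int(pX/\sigma+u)\cdot dW$ has, at time $T$, logarithm at least

$$-\Big(\frac{pc}{\sigma^2}+\frac{p^2}{2\sigma^2}+\frac{\|u\|^2}2\Big)T-\frac p{\sigma^2}[\Lambda(T)-\Lambda(0)]-u\cdot W(T).$$

On $E(T,\delta)$ the last two terms are $O(\delta T)$. The exponential has mean one, so Markov's inequality and the definition of $J_S$ give (4.4). This proves that $Q_{jk}=d^*_{jk}/\sigma^2$.

*The exponents.* Adding the edge $j\to k$ to a $j$-tree and deleting the edge that leaves $k$ shows that $w_k(d)\le w_j(d)+d_{jk}$. Thus, if $l\to l'$ is an edge of a shortest path from $j$ to $k$, then $w_l(d)+d_{ll'}\le w_j(d)+d^*_{jk}$. For $V_j=w_j(d)$, neither side of (3.2) therefore changes when $d$ is replaced by $d^*$. Lemma 3.1 now gives (4.1).

In case (ii), every $k$-tree crosses each gap between consecutive strategies in the direction of $k$. By (4.2) and its mirror image, $\Theta_k(d)=\sum_{j<k}d_{j,j+1}+\sum_{k\le j<n}d_{j+1,j}=\Theta_1(d)-\Pi_k$. $\square$

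EXAMPLE. Consider

$$A_1=\begin{pmatrix}6&0&0\\5&7&5\\0&5&8\end{pmatrix},\qquad A_2=\begin{pmatrix}4&3&1\\2&4&1\\0&3&4\end{pmatrix}.$$

The first game is due to Young (1993), whose adaptive play selects strategy 2. Here $\Theta(d)=(10,4,3)$, so (1.1) selects strategy 3. In the second game, strategy 1 is the unique best reply whenever at least half of the population plays it. Such an equilibrium is always selected by best-reply dynamics with uniform mistakes in large populations [Ellison (2000)]. However, $\Theta(d)=(4,5,3)$, and (1.1) selects strategy 3 for every $\sigma>0$.

**5. Small shocks.** Let $\sigma_j=\varepsilon s_j$, with the $s_j$ and $B$ fixed. For equal $s_j$, this is equivalent to keeping $A$ fixed. Write $\ell^\varepsilon$ and $Q^\varepsilon$ for the corresponding costs. Define $\ell^0$ and $Q^0$ by replacing $\Sigma$ with $\operatorname{diag}(s_1,\dots,s_n)$ and deleting $J$ from (2.5). Thus $\ell^0$ is the value of a quadratic program whose data are the pay-offs. Throughout, the limit $\mu\to0$ is taken first.

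THEOREM 5.1. *For every game and all $y,z\in K$, $\varepsilon^2Q^\varepsilon(y,z)\to Q^0(y,z)$ as $\varepsilon\to0$. If $B$ is a coordination game and $k$ is the unique minimizer of $\Theta_k$ for the weights $Q^0(y^j,y^l)$, then $e_k$ is selected for all sufficiently small $\varepsilon$.*

PROOF. The bound in Lemma 2.1 does not depend on $\varepsilon$, so $\ell^0\le\varepsilon^2\ell^\varepsilon\le\ell^0+O(\varepsilon^2)$ uniformly. Apply the left inequality to all paths and the right one to a fixed path that is nearly optimal for $Q^0$. The last assertion follows from Theorem 3.2. $\square$

With four or more strategies, the cheapest transition may pass through a mixture of several strategies which an outsider can invade. The following theorem shows that condition (i) of Theorem 4.1 is sharp.

THEOREM 5.2. *Let all $\sigma_j$ equal $\sigma$, and let*

$$A=\begin{pmatrix}0&-18&-1&-10\\-1&0&-72&-10\\-69&-1&0&-10\\-12&-12&-12&0\end{pmatrix}.$$

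*If $\sigma^2\ge73$, then $w_4=2/\sigma^2$, so that $x_4\to0$ in $\pi_\mu$-probability. If $\sigma$ is sufficiently small, then $x_4\to1$ in $\pi_\mu$-probability, although each of the other strategies risk-dominates strategy 4 in pairwise comparison.*

PROOF. One has $d_{12}=d_{23}=d_{31}=1$, and $d_{j4}=12$, $d_{4j}=10$ for $j\le3$. Hence $\Theta(d)=(12,12,12,14)$, and the first assertion follows from Theorem 4.1(iii).

For the second, take $B=A$ and $s_j=1$. The paths in the upper bound of Theorem 4.1 lead from any $y^j$, $j\le3$, through $y^1$ to $(0,0,-1,-1)$ at $Q^0$-cost at most 3. Next choose $\xi=e_2$, $u=(6,-12,6,0)$, $r=0$ and $c=-12$. The velocity is $(0,0,17,0)$, so $(0,0,0,-1)$ is reached at cost $108/17$.

Finally choose $\xi=\frac16(1,4,1,0)$ and $u=r=0$. Since $A\xi=-\frac16(73,73,73,72)$, the fourth coordinate rises to $0$ at no cost. By (3.6) and Theorem 5.1,

$$\lim_{\sigma\to0}\sigma^2Q_{j4}\le3+\tfrac{108}{17}<10,\qquad j\le3.$$

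By (3.7), $\sigma^2Q_{4l}\ge10$ for $l\le3$. Equation (3.2) with $G=\{4\}$ gives $w_j\ge w_4+\min_{l\le3}Q_{4l}-Q_{j4}>0$ for $j\le3$ and small $\sigma$. Theorem 3.2 completes the proof. $\square$

## APPENDIX

The lemmas are proved in their logical order.

PROOF OF LEMMA 2.3. For $q>1$, one has $E'(dP/dP')^q\le e^{q(q-1)b^2/2}$. By Hölder's inequality,

$$P(G)\le P'(G)^{1-1/q}e^{(q-1)b^2/2}.$$

If $a=\sqrt{-2\log P'(G)}>b>0$, the choice $q=a/b$ gives $-2\log P(G)\ge(a-b)^2$. The roles of $P$ and $P'$ can be interchanged. $\square$

PROOF OF LEMMA 2.2. Let $\delta<1$ and $\|z\|\le\delta T$, and let $N$ have law $P^\xi_z$. Put $N'(t)=N(t)-(1-t/(\delta T))^+z$. Then $N'(0)=0$, $N'=N$ after time $\delta T$, and the functionals $D$ of the two paths differ by at most $2\delta T$. The drift of $N'$ differs from that prescribed by (2.3) by at most $C$, and only before time $\delta T$. Thus, for every set $G$ of paths with $P_0^\xi(G)>0$, Lemma 2.3 gives

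$$\Big|\sqrt{-2\log P_z^\xi\{N'\in G\}}-\sqrt{-2\log P_0^\xi(G)}\Big|\le C\sqrt{\delta T}.\tag{A.1}$$

Since $N\in E(T,\delta)$ implies $N'\in E(T,3\delta)$, part (a) follows.

For (b), fix $J_S(\xi)<a'<a$ and a small $\delta$. There are $T_0$ and $M$ such that

$$P_0^\xi\big(E(T_0,\delta)\cap\{\|N\|_{T_0}\le M\}\big)>e^{-a'T_0}.$$

By (A.1), for every starting point with $\|z\|\le\delta T_0$, the event

$$\{\|N(T_0)\|\le\delta T_0,\ \|D(T_0)\|\le3\delta T_0,\ \|N\|_{T_0}\le M+T_0\}$$

has probability at least $\exp\{-\frac12(\sqrt{2a'}+C\sqrt\delta)^2T_0\}$. Starting from $0$, repeat this event $\lceil T/T_0\rceil$ times, using the Markov property. For large $T$, the resulting path lies in $E^*(T,4\delta)$. A second application of (A.1) gives

$$P_z^\xi(E^*(T,6\delta))\ge\exp\{-\tfrac12(\sqrt{2a'}+C\sqrt\delta)^2T\},\qquad\|z\|\le\delta T,$$

for all large $T$. For small $\delta$ this proves (b).

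For (c), let $J^\delta(\xi)$ be the expression defining $J_S(\xi)$ before the limit $\delta\downarrow0$. If $\|\xi-\xi'\|\le\delta/2$, the event $E(T,\delta/2)$ for $\xi'$ is contained in the event $E(T,\delta)$ for $\xi$. By Lemma 2.3,

$$\sqrt{2J^\delta(\xi)}\le\sqrt{2J_S(\xi')}+C\|\xi-\xi'\|.$$

Let $\xi'\to\xi$ and then $\delta\to0$. $\square$

PROOF OF LEMMA 2.1. If $|S|=1$, then $N$ is a multiple of a Brownian motion, $D=0$ and $J_S=0$. Otherwise omit the subscript $S$, and put $X=g(N)$ and $\Phi(z)=\log\sum_je^{z_j}-\xi\cdot z$, so that $\nabla\Phi=g-\xi$.

By lower semicontinuity, the upper bounds need only be proved for $\xi$ with full support. Let $\gamma>0$, and let $\theta$ be a linear function of $X-\xi$ such that

$$B(X-\xi)+\Sigma\theta=-\gamma\Sigma^2(X-\xi)\qquad\text{modulo multiples of }\mathbf 1.$$

Under the corresponding measure $P'$, the image of $N$ in $\mathbb R^S/\mathbb R\mathbf 1$ is an ergodic gradient diffusion with invariant density proportional to $e^{-2\gamma\Phi}$. The invariant distribution of $X$ is therefore Dirichlet with parameter $2\gamma\xi$; compare Hofbauer and Imhof [(2009), Corollary 3.8]. It has mean $\xi$ and variances $\xi_j(1-\xi_j)/(2\gamma+1)$.

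By the ergodic theorem, $P'(E(T,\delta))\to1$, and $T^{-1}\log(dP/dP')\to-\frac12E\|\theta\|^2$ in $P'$-probability, where the expectation refers to the Dirichlet distribution. Hence $J_S(\xi)\le\frac12E\|\theta\|^2$. The choice $\theta=-\Sigma^{-1}(B+\gamma\Sigma^2)(X-\xi)$ with $\gamma=\sigma_{\max}^{-2}$ gives the general bound.

For $S=\{j,k\}$, put $\zeta=X_j-\xi_j$ and take $\theta=-(\beta+\gamma s)\zeta\,(\sigma_j,-\sigma_k)/s$. Then

$$J_S(\xi)\le\xi_j\xi_k\inf_{\gamma>0}\frac{(\beta+\gamma s)^2}{2s(2\gamma+1)},$$

which is the asserted value.

For the converse let $\beta>0$. With a standard Brownian motion $\widetilde W$,

$$d\Phi(N)=(\beta\zeta^2+\tfrac s2X_jX_k)\,dt+\sqrt s\,\zeta\,d\widetilde W,\qquad X_jX_k=\xi_j\xi_k+(\xi_k-\xi_j)\zeta-\zeta^2.$$

On $E(T,\delta)$, therefore, $\int_0^T\zeta^2dt\le\xi_j\xi_kT+O(\delta T)$, and the logarithm of the stochastic exponential of $-\alpha\sqrt s\int\zeta\,d\widetilde W$ equals

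$$\frac{\alpha s}2\xi_j\xi_kT+\alpha\Big(\beta-\frac s2-\frac{\alpha s}2\Big)\int_0^T\zeta^2\,dt+O(\delta T).$$

Take $\alpha=2\beta/s-1$ if $\beta\ge s$, and $\alpha=\beta/s$ if $\beta\le s$. Markov's inequality gives the matching lower bound. $\square$

PROOF OF LEMMA 2.4. By Itô's formula, $\log X_j$ has drift $\rho_j(X)+O(1)$ and bounded diffusion coefficients. Let $\mathcal A$ be the generator of $X$, and let $f_j(x)=(\mu/x_j)^\alpha$ with $\alpha>0$. By (2.2),

$$\mathcal Af_j\le C_\alpha f_j-\frac\alpha Cf_j^{1+1/\alpha}\le C'_\alpha-f_j,\tag{A.2}$$

with constants independent of $\mu\in(0,1)$. The diffusion is nondegenerate in $\Delta$, and $\sum_jf_j$ tends to infinity at the boundary. The Lyapunov criteria in Khasminskii [(2012), Chapters 3 and 4] show that $X$ stays in $\Delta$ and is positive recurrent, and (A.2) gives $\int f_j\,d\pi_\mu\le C'_\alpha$. Thus $\pi_\mu\{x_j<\mu^{1+\delta}\}\le C'_\alpha\mu^{\alpha\delta}$. Since $\alpha$ is arbitrary and $\max_jx_j\ge1/n$, part (a) follows.

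If $Y_j(0)\ge-1-\delta/2$, then (A.2) and optional stopping give

$$P_x\Big\{\min_{t\le T}Y_j(t)\le-1-\delta\Big\}\le(\mu^{-\alpha\delta/2}+C'_\alpha LT)\mu^{\alpha\delta}.$$

So, under the assumption of (b), $Y$ leaves a given neighborhood of $K$ only with superexponentially small probability. This settles the case of paths $\phi$ that leave $K$.

Let $M_j$ be the martingale part of $Y_j$, and put $\omega(s,t)=\max_j\sup_{s\le t'\le t}|M_j(t')-M_j(s)|$. Since $d\langle M_j\rangle\le C\,dt/L$,

$$P\{\omega(s,t)\ge b\mid\mathcal F_{Ls}\}\le2n\exp\{-Lb^2/(C(t-s))\}.\tag{A.3}$$

The drift of $Y_j$ is bounded below, and it is bounded above when $Y_j\ge-1$. Hence, as long as $Y_j\ge-1-\delta$,

$$|Y_j(t)-Y_j(s)|\le C(t-s)+2\omega(s,t)+\delta.\tag{A.4}$$

These estimates control the modulus of continuity of $Y$ and yield exponential tightness. For $\phi$ with values in $K$ and any partition $(t_m)$ of $[0,T]$, they also bound the limit in (b) from above by

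$$-\sum_m\frac{\big[\big(\|\phi(t_{m+1})-\phi(t_m)\|-C(t_{m+1}-t_m)\big)^+\big]^2}{C(t_{m+1}-t_m)}.$$

By Riesz's criterion, these sums are unbounded unless $\phi\in H_T$. $\square$

## REFERENCES

Amir, M. and Berninghaus, S. K. (1998). Scale functions in equilibrium selection games. *J. Evol. Econ.* **8** 1–13.

Beggs, A. (2002). Stochastic evolution with slow learning. *Econom. Theory* **19** 379–405.

Benaïm, M., Hofbauer, J. and Sandholm, W. H. (2008). Robust permanence and impermanence for stochastic replicator dynamics. *J. Biol. Dyn.* **2** 180–195.

Cabrales, A. (2000). Stochastic replicator dynamics. *Internat. Econom. Rev.* **41** 451–481.

Coquille, L., Kraut, A. and Smadi, C. (2021). Stochastic individual-based models with power law mutation rate on a general finite trait space. *Electron. J. Probab.* **26**.

Corradi, V. and Sarin, R. (2000). Continuous approximations of stochastic evolutionary game dynamics. *J. Econom. Theory* **94** 163–191.

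Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

Dupuis, P. and Ellis, R. S. (1995). The large deviation principle for a general class of queueing systems. I. *Trans. Amer. Math. Soc.* **347** 2689–2751.

Durrett, R. and Mayberry, J. (2011). Traveling waves of selective sweeps. *Ann. Appl. Probab.* **21** 699–744.

Ellison, G. (2000). Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution. *Rev. Econom. Stud.* **67** 17–45.

Foster, D. and Young, P. (1990). Stochastic evolutionary game dynamics. *Theoret. Population Biol.* **38** 219–232.

Freidlin, M. I. and Wentzell, A. D. (2012). *Random Perturbations of Dynamical Systems*, 3rd ed. Springer.

Fudenberg, D. and Harris, C. (1992). Evolutionary dynamics with aggregate shocks. *J. Econom. Theory* **57** 420–441.

Fudenberg, D., Nowak, M. A., Taylor, C. and Imhof, L. A. (2006). Evolutionary game dynamics in finite populations with strong selection and weak mutation. *Theoret. Population Biol.* **70** 352–363.

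Hofbauer, J. and Imhof, L. A. (2009). Time averages, recurrence and transience in the stochastic replicator dynamics. *Ann. Appl. Probab.* **19** 1347–1368.

Ignatiouk-Robert, I. (2005). Large deviations for processes with discontinuous statistics. *Ann. Probab.* **33** 1479–1508.

Imhof, L. A. (2005). The long-run behavior of the stochastic replicator dynamics. *Ann. Appl. Probab.* **15** 1019–1045.

Kandori, M. and Rob, R. (1995). Evolution of equilibria in the long run: A general theory and applications. *J. Econom. Theory* **65** 383–414.

Khasminskii, R. (2012). *Stochastic Stability of Differential Equations*, 2nd ed. Springer.

Mertikopoulos, P. and Viossat, Y. (2016). Imitation dynamics with payoff shocks. *Internat. J. Game Theory* **45** 291–320.

Puhalskii, A. A. (2023). Large deviation limits of invariant measures. *Stoch. Dyn.* **23**.

Sandholm, W. H. and Staudigl, M. (2016). Large deviations and stochastic stability in the small noise double limit. *Theor. Econ.* **11** 279–355.

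Young, H. P. (1993). The evolution of conventions. *Econometrica* **61** 57–84.
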